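\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\newtheorem{example}[lem]{Example}
\newtheorem*{remark}{Remark}

\title[Local observations of space-time chaos]{Local observations of space-time chaos have the entropy of noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spatially extended system is usually known through the signal of a local probe. We ask whether this signal can be told from noise, for weakly coupled expanding circle maps on $\Z^d$ with their SRB measure. We prove that if $d\geq2$, for any small non-degenerate coupling, every non-constant analytic local observable produces the entropy $\log(1/\delta)+O(1)$ per unit time at resolution $\delta$. Its next value has a density even when its whole past is known exactly. If all the sites of a cube are observed, the coefficient of $\log(1/\delta)$ is the number of boundary sites. If $d=1$ the entropy is still logarithmic, but with a coefficient of order $1/\log(1/\eps)$, where $\eps$ is the strength of the coupling.
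\end{abstract}

\maketitle

\section{Introduction}
The classical way to tell chaos from noise in a time series is to refine the measurement. Let $h(\delta)$ be the entropy per unit time of the signal read at resolution $\delta$. For a smooth map of a compact manifold $h(\delta)$ stays bounded, whereas for a system driven by noise
\begin{equation}\label{noise}
h(\delta)=\log(1/\delta)+O(1)\qquad\textrm{as }\delta\to0,
\end{equation}
see \cite{GW,CFOKV}. A probe placed in a large turbulent medium belongs to neither class. The medium is deterministic, but each gain in precision reveals degrees of freedom located farther away.

How much information such a probe receives is a question which goes back to Pomeau \cite{Po} and Grassberger \cite{Gr}. Their picture is that influences decay exponentially in space, so that the probe sees a region of radius proportional to $\log(1/\delta)$. Scaling laws for local measurements were then proposed in \cite{Tsi,PW,CP}. For a chain of maps with a coupling of small strength $\eps$, Olbrich, Hegger and Kantz \cite{OHK} found numerically that $h(\delta)$ climbs one step each time $\delta$ is multiplied by $\eps$, which suggests
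\begin{equation}\label{stairs}
h(\delta)\asymp\frac{\log(1/\delta)}{\log(1/\eps)}.
\end{equation}
On the rigorous side, weakly coupled lattices have a mixing SRB measure \cite{BS,BK}, the absolute continuity of projections of SRB measures at a fixed time is studied in \cite{BKL}, and entropies per unit volume are constructed for parabolic equations in \cite{CE}. These works do not give the entropy of a fixed local observation. We know of no earlier proof, for a weakly coupled lattice, even that it is unbounded.

Our purpose is to answer this question for lattices of analytic expanding maps. The answer depends on the dimension $d$ of the lattice: \eqref{stairs} is true for $d=1$, while for $d\geq2$ the signal obeys the law \eqref{noise} of a noise, however weak the coupling is.

The model and the results are presented in Section~\ref{statement}. We begin with an upper bound (Theorem~\ref{thsup}, proved in Section~\ref{upper}). We then state the main result (Theorem~\ref{thmain}, proved in Section~\ref{analytic}), which rests on an area law for cubes (Theorem~\ref{tharea}, proved in Section~\ref{preimages}). We end with the one-dimensional lattice (Theorem~\ref{thchain}, proved in Section~\ref{chain}).

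\section{Statement of the results}\label{statement}
\subsection{Definitions and general upper bound}
Let $\T=\R/\Z$ and $X=\T^{\Z^d}$. We write $|i|$ for the $\ell^1$ norm of $i\in\Z^d$, and set $V=\{e\in\Z^d:|e|\leq1\}$. Let $f:\T\to\T$ be real analytic with $\min f'>1$, let $b\geq2$ be its degree, and let $g:\T^V\to\R$ be real analytic. The coupled map lattice is the map $F:X\to X$ given by
\begin{equation}\label{defF}
F(x)_i=f(x_i)+\eps\,g(x_{i+V}),\qquad x_{i+V}=(x_{i+e})_{e\in V}.
\end{equation}
It is useful to let $g$ vary slightly. Throughout the paper we fix $d$, $f$ and an analytic $g_0$, and we assume that
\[0<\eps<\eps_0\qquad\textrm{and}\qquad\|g-g_0\|_{C^2}<\eps_0,\]
where $\eps_0>0$ is sufficiently small in terms of $d,f,g_0$ only. The letter $K$ denotes large constants depending only on $d,f,g_0$. The positive constants $C,c$ may also depend on $\eps$, $g$ and the observation. All of them may change from line to line. Lifts are marked with a tilde.

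Let $\bar f$ be the uncoupled map, $\bar f(x)_i=f(x_i)$. Then $F=\bar f\circ\Phi$, where $\Phi(x)_i=\tilde f^{-1}(\tilde f(x_i)+\eps g(x_{i+V}))$ is a nearest neighbor map $C^2$-close to the identity. By \cite[Theorem 3]{BK}, the map $\Phi\circ\bar f$ has a mixing invariant measure $\mu'$ which is the weak limit of the iterates of any product of copies of a smooth positive density. Now $\bar f$ semi-conjugates $\Phi\circ\bar f$ to $F$ and sends the product of the densities $f'/b$ to the Lebesgue measure. Hence
\[\mu:=\lim_{n\to\infty}F^n_*\Leb=\bar f_*\mu'\]
exists and is mixing for $F$. This is the SRB measure, and all entropies and expectations refer to it.

For $\delta\in(0,1/4)$ we put $[t]_\delta=\lfloor t/\delta\rfloor$. Vectors are quantized coordinatewise, and $\T$ is identified with $[0,1)$.
\begin{defi}
An observable is local if it depends on finitely many coordinates. The entropy at resolution $\delta$ of a bounded observable $\varphi$ is
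\[h^\varphi(\delta):=\lim_{T\to\infty}\frac1T H\left([\varphi]_\delta,[\varphi\circ F]_\delta,\dots,[\varphi\circ F^{T-1}]_\delta\right).\]
\end{defi}
Since $h^\varphi(\delta)=H([\varphi]_\delta\mid[\varphi\circ F^t]_\delta,\ t\geq1)$, we have
\begin{equation}\label{sandwich}
H([\varphi]_\delta\mid Fx)\leq h^\varphi(\delta)\leq H([\varphi]_\delta).
\end{equation}
For $m\geq0$ let $\Lambda_m=\{-m,\dots,m\}^d$, and let $\Lambda_{-1}=\emptyset$. The boundary $S_m=\Lambda_m\setminus\Lambda_{m-1}$ has $\kappa_m$ sites, where $\kappa_0=1$ and $\kappa_m=(2m+1)^d-(2m-1)^d$ for $m\geq1$. We denote by $h^{(m)}$ the entropy of the observation $x\mapsto x_{\Lambda_m}$.
\begin{theorem}\label{thsup}
For every $m\geq0$ we have $h^{(m)}(\delta)\leq\kappa_m\log(1/\delta)+C$. If $d=1$, we also have
\[h^{(m)}(\delta)\leq K\,\frac{\log(1/\delta)}{\log(1/\eps)}+C.\]
\end{theorem}

\subsection{Local observations in dimension at least two}
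A lower bound requires that the sites really interact. Let $\theta=\tilde f^{-1}(\tilde f+1)$ be the diffeomorphism of $\T$ which permutes cyclically the preimages under $f$.
\begin{defi}
The coupling $g_0$ is admissible if
\begin{enumerate}
\item[(A1)] there is a point $\bar x\in\T^V$ with equal coordinates such that $\partial_eg_0(\bar x)\,\partial_{-e}g_0(\bar x)>0$ whenever $|e|=1$;
\item[(A2)] none of the functions $\partial_eg_0$, $|e|=1$, is invariant under the substitution $x_0\mapsto\theta x_0$ of the central variable.
\end{enumerate}
\end{defi}
Among the analytic couplings which are symmetric under $e\mapsto-e$, the admissible ones form a $C^2$-open and dense set. Our main result is the following.
\begin{theorem}\label{thmain}
Let $d\geq2$ and let $g_0$ be admissible. For every non-constant real analytic local observable $\varphi:X\to\R$,
\[h^\varphi(\delta)=\log(1/\delta)+O(1).\]
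Moreover, let $(Y_t)_{t\in\Z}$ be the stationary process which extends $(\varphi\circ F^t)_{t\geq0}$. Then the conditional law of $Y_0$ given $(Y_t)_{t<0}$ is almost surely absolutely continuous.
\end{theorem}
We stress that the theorem holds for every such observable and every $\eps\in(0,\eps_0)$, and not only for typical ones. It is a property of the infinite coupled lattice, since $h^\varphi$ is bounded when $\eps=0$ and on any finite lattice. When a whole cube is observed, each boundary site acts as one source of noise.
\begin{theorem}\label{tharea}
Let $d\geq2$ and let $g_0$ be admissible. For every $m\geq0$,
\[h^{(m)}(\delta)=\kappa_m\log(1/\delta)+O(1),\]
and the conditional law of $x_{S_m}$ given $Fx$ is almost surely absolutely continuous on $\T^{S_m}$.
\end{theorem}
\begin{example}
The diffusive coupling $s(x)=\sum_{|e|=1}\sin2\pi(x_e-x_0)$ is admissible for every $f$, and so is $f'(x_0)s(x)$. Indeed, in both cases $\partial_eg_0$ is $\cos2\pi(x_e-x_0)$ times a positive function of $x_0$, and this function of $x_e$ determines $x_0$.

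The second choice covers the usual model $\Phi\circ\bar f$ with $\Phi(x)_i=x_i+\eps s(x_{i+V})$. The map $F=\bar f\circ\Phi$ has the form \eqref{defF}, and $g\to f'(x_0)s$ in $C^2$ as $\eps\to0$. The time series of $\varphi$ under $(\Phi\circ\bar f,\mu')$ has the law of the time series of $\varphi\circ\Phi$ under $(F,\mu)$. The entropies of a cube for the two systems differ by $O(1)$, because $f$ is a finite smooth covering. Thus Theorem~\ref{thmain} and all our estimates on $h^{(m)}$ hold for $\Phi\circ\bar f$.
\end{example}
These theorems tell how long one must wait for a local record to repeat itself. Let $\tau^\varphi_{\delta,T}(x)$ be the least $n\geq T$ such that $[\varphi(F^{n+t}x)]_\delta=[\varphi(F^tx)]_\delta$ for $0\leq t<T$.
\begin{corollary}
Let $\kappa=1$ in the setting of Theorem~\ref{thmain}, and let $\varphi(x)=x_{\Lambda_m}$, $\kappa=\kappa_m$ in that of Theorem~\ref{tharea}. For every $\delta$, for $\mu$-almost every $x$ and all large $T$,
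\[(c/\delta)^{\kappa T}\leq\tau^\varphi_{\delta,T}(x)\leq(C/\delta)^{\kappa T}.\]
\end{corollary}
\begin{proof}
As $\mu$ is ergodic, $T^{-1}\log\tau^\varphi_{\delta,T}\to h^\varphi(\delta)$ almost everywhere by the theorem of Ornstein and Weiss \cite{OW}.
\end{proof}
\begin{corollary}\label{corrank}
In the setting of Theorem~\ref{tharea}, let $u:\T^{S_m}\to\R^N$ be $C^\infty$ and let $\varphi(x)=u(x_{S_m})$. Then
\[\lim_{\delta\to0}\frac{h^\varphi(\delta)}{\log(1/\delta)}=\int\rank du(x_{S_m})\,d\mu(x).\]
\end{corollary}
\begin{proof}
Let $\nu$ be an absolutely continuous probability measure on $\T^{S_m}$. Rousseau and Saussol \cite{RS} proved that $u_*\nu$ has pointwise dimension $\rank du(\xi)$ at $u(\xi)$, for $\nu$-almost every $\xi$. When the pointwise dimension of a compactly supported measure exists almost everywhere, its mean is the entropy dimension (see \cite{FLR}). So $H_\nu([u]_\delta)/\log(1/\delta)\to\int\rank du\,d\nu$. We apply this to the law of $x_{S_m}$ and to its conditional laws given $Fx$, and conclude by \eqref{sandwich} and bounded convergence.
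\end{proof}
In particular, Theorem~\ref{thmain} does not extend to all $C^\infty$ observables.

\subsection{On the necessity of the assumption $d\geq2$}
On a chain, the number of sites seen by the probe is only proportional to the number of digits that it records. This is not enough to fill these digits when the coupling is weak.
\begin{theorem}\label{thchain}
Let $d=1$, let $g_0$ be admissible and put $L=\log(1/\eps)+\int\big|\log|\partial_1g|\big|\,d\Leb<\infty$. For every $m\geq0$,
\[\frac1{KL}\leq\liminf_{\delta\to0}\frac{h^{(m)}(\delta)}{\log(1/\delta)}\leq\limsup_{\delta\to0}\frac{h^{(m)}(\delta)}{\log(1/\delta)}\leq\frac K{\log(1/\eps)}.\]
\end{theorem}
For a fixed $g$, and for the models of the example, $L=\log(1/\eps)+O(1)$ and we obtain \eqref{stairs}.

\section{Upper bound of the entropy for weakly coupled lattices}\label{upper}
\begin{proof}[Proof of Theorem~\ref{thsup}]
Let $\lambda=\min f'$ and $\eta_1=1/(2\max f')$. Given $x,x'\in X$, let $a_i(t)$ be the distance in $\T$ between $(F^tx)_i$ and $(F^tx')_i$. By \eqref{defF},
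\begin{equation}\label{expand}
a_i(t)\leq\eta_1\quad\Longrightarrow\quad\lambda a_i(t)\leq a_i(t+1)+K\eps\max_{|j-i|\leq1}a_j(t).
\end{equation}
Suppose that at the times $0,\dots,T+n$ the two orbits have the same $\delta$-quantization on $S_m$ and the same $\eta_1$-quantization on $\Lambda_{m-1}$. Then $u(t)=\max_{i\in\Lambda_{m-1}}a_i(t)$ satisfies $(\lambda-K\eps)u(t)\leq u(t+1)+\delta$. Since $\lambda-K\eps>1$, we get $u(t)\leq C\delta$ for $t\leq T$, provided that $n$ is large in terms of $\delta$. The quantized data take at most $(C\delta^{-\kappa_m})^{T+n+1}$ values, and each of them is compatible with at most $C^T$ records of $[x_{\Lambda_m}]_\delta$ of length $T$. Letting $T\to\infty$ gives the first bound.

Let now $d=1$ and $R=m+\lceil2\log\delta/\log\eps\rceil$. Suppose that at the same times the orbits have the same $\eta_1$-quantization on $\Lambda_R$. Put
\[b_i=\eps^{(R+1-|i|)/2}\qquad\textrm{and}\qquad u(t)=\max_{|i|\leq R+1}(a_i(t)-b_i)^+.\]
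The terms with $|i|=R+1$ vanish. For $|i|\leq R$, \eqref{expand} gives
\[\lambda a_i(t)\leq(1+K\sqrt\eps)b_i+u(t+1)+K\eps u(t).\]
As $1+K\sqrt\eps\leq\lambda$, we find $(\lambda-K\eps)u(t)\leq u(t+1)$. Hence, for $n$ large, $a_i(t)\leq2\delta$ for $|i|\leq m$ and $t\leq T$. The same count yields $h^{(m)}(\delta)\leq(2R+1)\log\lceil1/\eta_1\rceil+C$.
\end{proof}

\section{Entropy of the preimages and the area law}\label{preimages}
In this section $g_0$ is admissible, $m$ is fixed, $S=S_m$ and $\kappa=\kappa_m$. By \eqref{sandwich}, the lower bound in Theorem~\ref{tharea} will follow from a statement about a single step of the dynamics.
\begin{prop}\label{propmain}
If $d\geq2$, then $H([x_S]_\delta\mid Fx)\geq\kappa\log(1/\delta)-C$.
\end{prop}
A preimage of a configuration is a choice of one branch at each site, and all these choices affect $x_S$. We bound the probability that two independent preimages are close on $S$ by a transversality argument, in the spirit of \cite{PS,Tsu}. Our transversality constant at distance $r$ is only $e^{-r^{3/2}}$. This suffices because it fails with probability at most $e^{-cr^d}$. The first two subsections are valid for all $d\geq1$.

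\subsection{Moving the preimages}
Let $A(x)=(\partial F_i/\partial x_j)_{i,j\in\Z^d}$. Its non-zero entries are among $A_{ii}=f'(x_i)+\eps\partial_0g(x_{i+V})$ and $A_{i,i+e}=\eps\partial_eg(x_{i+V})$, $|e|=1$. The Neumann series around the diagonal shows that $G(x)=A(x)^{-1}$ satisfies
\begin{equation}\label{green}
|G_{ij}(x)|\leq Q_{i-j},\qquad\sum_kQ_k\leq\gamma<1,\qquad\sum_{|k|\geq n}Q_k\leq(K\eps)^n\quad(n\geq1),
\end{equation}
where $Q$ does not depend on $x$ and $\gamma$ depends only on $f$. The series converges uniformly, with the same bounds, for complex $x$ with $\sup_i|\operatorname{Im}x_i|<\rho_0$, where $\rho_0>0$ depends on $f$ and $g$. From $G(x)-G(x')=G(x)(A(x')-A(x))G(x')$ we get
\begin{align}
|G_{ij}(x)-G_{ij}(x')|&\leq K|x-x'|_\infty,\label{lip}\\
|G_{sj}(x)-G_{sj}(x')|&\leq Ce^{-n}\qquad\textrm{if $s\in S$ and $x=x'$ on $\Lambda_n$.}\label{loc}
\end{align}

The lift $\tilde F$ is a bijection of $\R^{\Z^d}$, since the equations $x_i=\tilde f^{-1}(y_i-\eps g(x_{i+V}))$ are solved by a contraction for the sup norm. The iteration converges uniformly, so $\tilde F^{-1}$ is continuous for the product topology. Moreover $\tilde F(x+k)=\tilde F(x)+bk$ for integer vectors $k$. Therefore
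\[\Theta^vx:=\tilde F^{-1}(\tilde Fx+v),\qquad v\in\ell^\infty(\Z^d),\]
defines an action of $\ell^\infty(\Z^d)$ by homeomorphisms of $X$. We have $F\circ\Theta^v=F+v$, and the derivative of $v\mapsto\Theta^vx$ is $G(\Theta^vx)$. Thus
\begin{equation}\label{move}
|(\Theta^vx-x)_i|\leq\sum_jQ_{i-j}|v_j|.
\end{equation}
If $v$ is an integer vector, then $\Theta^v$ preserves the fibers of $F$ and
\begin{equation}\label{deck}
|(\Theta^vx)_i-\theta^{v_i}x_i|\leq K\eps.
\end{equation}
Let $\nu_y$ be the conditional law of $x$ given $Fx=y$, and let
\[M=\int\nu_y\otimes\nu_y\,d\mu(y)\]
be the law of two independent preimages of a random configuration. We let $\Theta^v$ act diagonally on $X^2$.
\begin{lem}\label{lemqi}
The following properties hold, where $v$ is finitely supported.
\begin{enumerate}[(i)]
\item For every finite $\Lambda$, the law of $x_\Lambda$ has a density whose logarithm is $K$-Lipschitz for the $\ell^1$ distance. The conditional law of $x_\Lambda$ given the other coordinates has a density between $e^{-K|\Lambda|}$ and $e^{K|\Lambda|}$.
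\item For almost every $y$, every integer vector $v$ and every Borel set $B$, $\nu_y(\Theta^vB)\geq e^{-K|v|_1}\nu_y(B)$.
\item $\Theta^v_*M\leq e^{K|v|_1}M$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{qi}
e^{-K|v|_1}\mu\leq\Theta^v_*\mu\leq e^{K|v|_1}\mu.
\end{equation}
Restrict $F$ to the finite dimensional torus of $N$-periodic configurations, and let $J$ be its Jacobian. Then $|\partial_i\log J|=|\tr(G\,\partial_iA)|\leq K$, uniformly in $N$. The density $\rho_n$ of $F^n_*\Leb$ satisfies $\rho_{n+1}(y)=\sum_{Fx=y}\rho_n(x)/J(x)$. By \eqref{green}, $l_n=\max_i\|\partial_i\log\rho_n\|_\infty$ satisfies $l_{n+1}\leq\gamma(l_n+K)$, so it is bounded uniformly in $n$ and $N$. Let $v_N$ be the periodization of $v$. On our torus, $\Theta^{v_N}$ moves points by at most $|v|_1$ in $\ell^1$ and has Jacobian $J/J\circ\Theta^{v_N}$. Hence
\[\int u\circ\Theta^{v_N}\,\rho_n\leq e^{K|v|_1}\int u\,\rho_n\]
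for every continuous $u\geq0$ on $X$. By \eqref{move} applied to $v_N-v$, $u\circ\Theta^{v_N}\to u\circ\Theta^v$ uniformly. Letting $N\to\infty$ and then $n\to\infty$ proves the upper bound in \eqref{qi}. The lower bound follows on changing $v$ into $-v$.

Applying $F_*$, we see that \eqref{qi} also holds for the translation by $v$ in place of $\Theta^v$. Averaging over $v\in[0,1]^\Lambda$ gives the second assertion of (i), and the first one then follows from the same inequality. Property (ii) is the disintegration of \eqref{qi} for the countably many integer vectors $v$. Finally, write $\Theta^v_*\mu=\rho\mu$ and $\bar\rho(y)=\int\rho\,d\nu_y$. The translate of $\mu$ by $v$ is $\bar\rho\mu$, and by uniqueness of the disintegration $\Theta^v_*\nu_{y-v}=\rho\,\nu_y/\bar\rho(y)$. So $\Theta^v_*M$ has density $\rho(x)\rho(x')/\bar\rho(Fx)$ with respect to $M$, which gives (iii).
\end{proof}

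\subsection{Transversality}
We regard $w\in\R^S$ as a row vector indexed by $\Z^d$ which vanishes outside $S$. The transversality of two configurations is measured by
\[\sigma(x,x'):=\min_{w\in\R^S,\ |w|_2=1}|wG(x)-wG(x')|_\infty.\]
\begin{lem}\label{lemslide}
Let $0<s<1$ and let $Z\subset X^2$ be a Borel set on which $\sigma\geq s$. Let $Z^+$ be a Borel set which contains $\Theta^vZ$ for all finitely supported $v$ with $|v|_\infty\leq s$. Then
\[M\left(Z\cap\{|x_S-x'_S|_\infty\leq\delta\}\right)\leq Cs^{-5\kappa^2}\delta^\kappa M(Z^+).\]
\end{lem}
\begin{proof}
Let $\Delta(x,x')$ be the matrix formed by the rows of $G(x)-G(x')$ indexed by $S$. By \eqref{green}, its columns outside some $\Lambda_n$, with $n\leq C\log(2/s)$, have Euclidean norm less than $s$. On $Z$, the remaining columns thus form a matrix whose $\kappa$ singular values are at least $s$. By the Cauchy--Binet formula, there is $I\subset\Lambda_n$ with $|I|=\kappa$ such that the square submatrix $\Delta_I$ has $|\det\Delta_I|\geq s^\kappa|\Lambda_n|^{-\kappa/2}$. As its entries are bounded, its least singular value is at least $s_1:=cs^{\kappa+1}$. We split $Z\cap\{|x_S-x'_S|_\infty\leq\delta\}$ according to $I$, into at most $C/s$ pieces.

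Let $Z'$ be one of them. Let $U=[-l,l]^I$, where $l\leq s$ is a small constant multiple of $s_1$. For $v\in U$ we have $\Theta^{-v}Z'\subset Z^+$ and, by Lemma~\ref{lemqi}, $M(Z')\leq CM(\Theta^{-v}Z')$. Integrating in $v$,
\[(2l)^\kappa M(Z')\leq C\int_{Z^+}\Leb\{v\in U:\Theta^v(x,x')\in Z'\}\,dM(x,x').\]
Fix $(x,x')$ and suppose that the last set contains a point $v_0$. A lift $\Psi:U\to\R^S$ of $v\mapsto(\Theta^vx-\Theta^vx')_S$ has derivative $\Delta_I(\Theta^v(x,x'))$, which is $C$-Lipschitz in $v$ by \eqref{lip} and \eqref{move}. By the choice of $l$, $|\Psi(v)-\Psi(v_0)|_2\geq\frac12s_1|v-v_0|_2$ on $U$, and $\Psi(U)$ has diameter less than $1/4$. Thus every $v$ in the set satisfies $|\Psi(v)-\Psi(v_0)|_\infty\leq2\delta$ and lies within $C\delta/s_1$ of $v_0$. We obtain $M(Z')\leq Cs_1^{-2\kappa}\delta^\kappa M(Z^+)$, and the lemma follows since $2\kappa(\kappa+1)+1\leq5\kappa^2$.
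\end{proof}

We now use (A2) to produce transversality. Let $W=\{i\in\Z^d:|i|\leq2\}$. For $z\in\T^W$ and $|e|=1$, let $z^e$ be obtained from $z$ by replacing $z_e$ with $\theta z_e$, and put
\[k_e(z)=\partial_{-e}g_0(z^e_{e+V})-\partial_{-e}g_0(z_{e+V}).\]
These analytic functions are not identically zero, so the images of their zero sets under $\bar f$ are closed null sets. We can therefore fix $y^*\in\T^W$ and $\eta\in(0,1/4)$, depending only on $f$ and $g_0$, such that
\begin{equation}\label{sens}
|\bar f(z)-y^*|_\infty\leq3\eta\quad\Longrightarrow\quad|k_e(z)|\geq\eta\ \textrm{ for all }|e|=1.
\end{equation}
\begin{defi}
Let $a\in\{1,2\}$. A site $j\in5\Z^d$ is $a$-active for $x$ if $|(Fx)_{j+W}-y^*|_\infty\leq a\eta$.
\end{defi}
The sets $j+W$, $j\in5\Z^d$, are disjoint. By Lemma~\ref{lemqi}(i) and the invariance of $\mu$, each site of $5\Z^d$ is $1$-active with conditional probability at least $1/K$, given the status of all the others.
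\begin{lem}\label{lemflip}
For $\mu$-almost every $x$ the following holds. Let $w\in\R^S$ and $\beta>0$. Let $E\subset5\Z^d\setminus S$ be a finite set of sites $j$ which are $2$-active for $x$ and satisfy $|(wG(x))_j|\geq\beta$. Then
\[\nu_{Fx}\left\{x':|wG(x)-wG(x')|_\infty\leq\eps\beta/K\right\}\leq e^{-|E|/K}.\]
\end{lem}
\begin{proof}
Put $\psi=wG(x)$ and let $B$ be the above set, intersected with the fiber of $Fx$. We may assume that $B\neq\emptyset$. Since $wG(x')A(x')=w$ vanishes on $E$, a suitable choice of $K$ ensures that
\begin{equation}\label{resid}
|(\psi A(x'))_j|<\eps\eta\beta/4\qquad\textrm{for all $x'\in B$ and $j\in E$.}
\end{equation}
For $j\in E$, let $i(j)$ be a neighbor of $j$ at which $|\psi|$ is largest, and let $m_j=|\psi_{i(j)}|$. From \eqref{resid}, $A_{jj}\geq1$ and $|\psi_j|\geq\beta$ we deduce $|\psi_j|\leq K\eps m_j$. In particular $m_j\geq\beta$.

We claim that the sets $\Theta^vB$, where $v$ runs over the indicator functions of the subsets of $\{i(j):j\in E\}$, are pairwise disjoint. Otherwise there are $x'\in B$ and $x''=\Theta^vx'\in B$, where $v$ is a non-zero difference of two such functions. Exchanging $x'$ and $x''$ if necessary, we have $v_i=1$ for some $i=i(j)=j+e$. On the rest of $j+W$ the vector $v$ vanishes. By \eqref{green}, \eqref{move} and \eqref{deck}, $x''_{j+W}$ is then within $K\eps$ of $(x'_{j+W})^e$.

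Let us compare the $j$-th columns of $A(x')$ and $A(x'')$. The diagonal entries differ by at most $K\eps$. If $i'\neq i$ is another neighbor of $j$, then $i\notin i'+V$, so the entries $A_{i'j}$ differ by at most $K\eps^2$. The entries $A_{ij}$ differ by at least $\eps(|k_e(x'_{j+W})|-K\eps_0)$. Since $Fx'=Fx$ and $j$ is $2$-active, \eqref{sens} applies to $x'_{j+W}$. Consequently
\[|(\psi A(x''))_j-(\psi A(x'))_j|\geq\eps m_j(\eta-K\eps_0)\geq\eps\eta\beta/2,\]
in contradiction with \eqref{resid}. This proves the claim. Summing the inequality of Lemma~\ref{lemqi}(ii) over these sets, we get $1\geq(1+e^{-K})^{|E|}\nu_{Fx}(B)$.
\end{proof}

\subsection{Minors of the Green function}
Until the end of this section $d\geq2$. To apply Lemma~\ref{lemflip} we need, for all $w$ at once, many sites at which $wG(x)$ is not too small. For a $\kappa$-tuple of sites $J=(j_1,\dots,j_\kappa)$ let
\[D_J(x)=\det\left(G_{sj_k}(x)\right)_{s\in S,\ 1\leq k\leq\kappa}.\]
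We start with the constant configuration given by (A1), still denoted by $\bar x$.
\begin{lem}\label{lemconst}
For every large integer $r$ there is a family $\cJ_r$ of at least $cr^d$ tuples of sites of $5\Z^d\setminus S$, in which no site occurs twice, such that $|D_J(\bar x)|\geq e^{-Cr}$ for all $J\in\cJ_r$.
\end{lem}
\begin{proof}
All the sites will be chosen in $\Lambda_{Cr}$. So $|D_J(\bar x)|$ changes by a factor $e^{O(r)}$ if we multiply $A(\bar x)$ by a positive constant and conjugate it by a diagonal matrix $(\zeta_1^{i_1}\cdots\zeta_d^{i_d})_{i\in\Z^d}$ with $\zeta_l\in\R\setminus\{0\}$. Since (A1) persists for $g$, we may in this way assume that $A(\bar x)=\mathrm{Id}-P$, where $P$ is the convolution kernel giving a weight $p_l>0$ to each of the two unit steps in the $l$-th direction, and $2\sum p_l<1$. Then $G=\sum_nP^n$, and $G_{0j}\geq(\min p_l)^{|j|}$.

Let $\Sigma=\{\alpha\in\R^d:2\sum p_l\cosh\alpha_l=1\}$. For $\alpha\in\Sigma$, the kernel $e^{\alpha\cdot(j-i)}P_{ij}$ defines an irreducible nearest neighbor random walk with a non-zero mean $b_\alpha$, whose Green function is $G^\alpha_{ij}=e^{\alpha\cdot(j-i)}G_{ij}$. For such a walk, the theorem of Ney and Spitzer \cite{NS} states that $G^\alpha_{sj}/G^\alpha_{0j}\to1$ when $|j|\to\infty$ and the direction of $j$ tends to that of $b_\alpha$. In this limit we thus have
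\begin{equation}\label{martin}
G_{sj}/G_{0j}\to e^{\alpha\cdot s}.
\end{equation}

The functions $\alpha\mapsto e^{\alpha\cdot s}$, $s\in S$, are linearly independent on $\Sigma$. Indeed, suppose that the Laurent polynomial $w(z)=\sum_{s\in S}w_sz^s$ vanishes at all the positive zeros of $a(z)=1-\sum p_l(z_l+z_l^{-1})$. Write $z=(z_1,z')$. Division in the variable $z_1$ gives Laurent polynomials $q,r_0,r_1$ with $w=aq+r_0(z')+r_1(z')z_1$. For real $z'$ near $(1,\dots,1)$, the function $a(\cdot,z')$ has two distinct positive zeros. Hence $r_0=r_1=0$. Assume that $q\neq0$. Comparing the extreme degrees in each variable, we see that the exponents of $q$ lie in $\Lambda_{m-1}$. At an exponent where the coefficient of $q$ has maximal modulus, the coefficient of $aq$ is not zero, because $2\sum p_l<1$. But this exponent is not in $S$. So $q=0$ and $w=0$.

We can therefore choose $\alpha_1,\dots,\alpha_\kappa\in\Sigma$ with $\det(e^{\alpha_k\cdot s})\neq0$. By \eqref{martin} there are open cones $\Gamma_k$ around the vectors $b_{\alpha_k}$ such that $|D_J(\bar x)|\geq c\prod_kG_{0j_k}$ whenever each $j_k\in\Gamma_k$ is far enough from the origin. Fix disjoint closed balls $B_k\subset\Gamma_k\setminus\{0\}$. Each set $rB_k\cap5\Z^d$ has at least $cr^d$ elements, and we form the tuples by taking one new site from each of these sets.
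\end{proof}
Analyticity carries this estimate from one configuration to most of them. We reduce to one variable along rays, as is done for Remez inequalities in \cite{BG}.
\begin{lem}\label{lemremez}
For $r$ large and $J\in\cJ_r$, we have $\mu\big(|D_J|<e^{-r^{5/4}}\big)\leq r^{-10}$.
\end{lem}
\begin{proof}
We use Cartan's minimum modulus estimate \cite[Lecture 11]{Le} in the following form, obtained by mapping a strip conformally onto the disc. If $U$ is holomorphic on $\{|\operatorname{Im}z|<\rho_0\}$, $|U|\leq1$ and $|U(0)|\geq e^{-a}$ with $a\geq1$, then
\begin{equation}\label{cartan}
\Leb\{z\in[0,1]:|U(z)|<e^{-t}\}\leq Ce^{-t/(Ca)},
\end{equation}
where $C$ depends only on $\rho_0$.

Let $\Lambda=\Lambda_{r^2}$ and $N=|\Lambda|$. Write $x_\Lambda=\bar x_\Lambda+z\omega$ with $z\in[0,1]$ and $\omega\in\R^\Lambda$, $|\omega|_\infty=1/2$. Extend $\omega$ by zero and put $U_\omega(z)=D_J(\bar x+z\omega)$. By \eqref{loc}, $|D_J(x)-U_\omega(z)|\leq Ce^{-r^2}$. By \eqref{green} and Lemma~\ref{lemconst}, the estimate \eqref{cartan} applies to $U_\omega$ with $a=Cr$. So for each $\omega$, the set of $z$ with $|U_\omega(z)|<2e^{-r^{5/4}}$ has length at most $Ce^{-cr^{1/4}}$.

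By Lemma~\ref{lemqi}(i), the conditional density of $z$ given $\omega$ has the form $p(z)=z^{N-1}e^{l(z)}$, where $l$ is $KN/2$-Lipschitz. It is non-decreasing on $[0,1/K]$, so it has a maximum point $z_0\geq1/K$. On $[z_0-1/(2KN),z_0]$ the function $\log p$ is $3KN$-Lipschitz, hence $p\geq e^{-3/2}p(z_0)$ there. As $\int p=1$, we get $p\leq CN$. The probability in question is thus at most $CNe^{-cr^{1/4}}$, which is less than $r^{-10}$ for large $r$.
\end{proof}

\subsection{The area law}
For $a\in\{1,2\}$, let $\Omega_r^a$ be the set of those $x$ for which at least $c_1r^d$ tuples $J\in\cJ_r$ consist of $a$-active sites and satisfy $|D_J(x)|\geq a^{-1}e^{-r^{5/4}}$. The number of tuples made of $1$-active sites stochastically dominates a binomial variable with parameters $|\cJ_r|$ and $q=K^{-\kappa}$. It is therefore at least $q|\cJ_r|/2$ outside a set of measure $e^{-cr^d}$. By Lemma~\ref{lemremez} and Markov's inequality, at most $q|\cJ_r|/4$ tuples have $|D_J|<e^{-r^{5/4}}$, outside a set of measure $Cr^{-10}$. So we can fix $c_1>0$ such that, for large $r$,
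\begin{equation}\label{good}
\mu(X\setminus\Omega_r^1)\leq Cr^{-10}.
\end{equation}
Put $s_r=e^{-r^{3/2}}$.
\begin{lem}\label{lemtrans}
For $r$ large, $M\left(x\in\Omega_r^2,\ \sigma(x,x')\leq2s_r\right)\leq e^{-cr^d}$.
\end{lem}
\begin{proof}
Fix an $s_r$-dense subset of the unit sphere of $\R^S$ with at most $Cs_r^{-\kappa}$ points. If $\sigma(x,x')\leq2s_r$, one of its points $w$ satisfies $|wG(x)-wG(x')|_\infty\leq Cs_r$. Now fix $x\in\Omega_r^2$ and a unit vector $w$. For each of the $c_1r^d$ tuples in the definition of $\Omega_r^2$, the matrix $(G_{sj_k}(x))$ has least singular value at least $c|D_J(x)|$. Hence the tuple contains a site $j$ with $|(wG(x))_j|\geq\beta:=ce^{-r^{5/4}}$. For large $r$ we have $Cs_r\leq\eps\beta/K$. By Lemma~\ref{lemflip}, for almost every $x\in\Omega_r^2$,
\[\nu_{Fx}\{x':\sigma(x,x')\leq2s_r\}\leq Ce^{\kappa r^{3/2}}e^{-c_1r^d/K}.\]
Since $d\geq2$, the lemma follows by integration in $x$.
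\end{proof}
\begin{proof}[Proof of Proposition~\ref{propmain}]
Fix a large $r_0$ and let $n(x)$ be the least $n\geq r_0$ such that $x\in\Omega_r^1$ for all $r\geq n$. By \eqref{good}, $\int n(x)^{3/2}d\mu<\infty$. Given $n$, we split the set $\{(x,x'):n(x)=n\}$ into the part where $\sigma\geq s_n$, the parts $Z_r$ where $s_{r+1}\leq\sigma<s_r$ for $r\geq n$, and the part where $\sigma=0$. The last one is negligible by Lemma~\ref{lemtrans}.

Let $|v|_\infty\leq s_{r+1}$. Under $\Theta^v$, the quantities $Fx$, $D_J(x)$ and $\sigma(x,x')$ change by at most $Cs_{r+1}\leq s_r$. Hence
\[\Theta^vZ_r\subset Z_r^+:=\{x\in\Omega_r^2,\ \sigma\leq2s_r\}.\]
We apply Lemma~\ref{lemslide} to each $Z_r$, and to the first part with $Z^+=X^2$. Together with Lemma~\ref{lemtrans}, this gives
\[M\left(n(x)=n,\ |x_S-x'_S|_\infty\leq\delta\right)\leq C\delta^\kappa\Big(e^{Cn^{3/2}}+\sum_{r\geq n}e^{Cr^{3/2}-cr^d}\Big)\leq\delta^\kappa e^{C_1n^{3/2}},\]
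where $C_1\geq1$ depends neither on $n$ nor on $\delta$. Let
\[p_\delta(x)=\nu_{Fx}\{x':[x'_S]_\delta=[x_S]_\delta\},\]
so that $H([x_S]_\delta\mid Fx)=-\int\log p_\delta\,d\mu$. We have just shown that $\int_{\{n(x)=n\}}p_\delta\,d\mu\leq\delta^\kappa e^{C_1n^{3/2}}$. By Jensen's inequality,
\[\int\log\left(\delta^{-\kappa}p_\delta(x)\,e^{-2C_1n(x)^{3/2}}\right)d\mu(x)\leq\log\sum_ne^{-C_1n^{3/2}}\leq C.\]
As $n(x)^{3/2}$ is integrable, the proposition is proved.
\end{proof}
We will use twice the following standard criterion.
\begin{lem}\label{lemac}
Let $\xi$ be a bounded random vector in $\R^k$ and $\cG$ a $\sigma$-algebra. If $H([\xi]_{2^{-n}}\mid\cG)\geq kn\log2-C$ for all large $n$, then the conditional law of $\xi$ given $\cG$ is almost surely absolutely continuous.
\end{lem}
\begin{proof}
Let $q_n$ be the density obtained by averaging the conditional law over the dyadic cubes of side $2^{-n}$. The sequence $\int q_n\log q_n\,d\Leb$ is non-decreasing, bounded below, and has expectation at most $C$. It is thus almost surely bounded, and then the martingale $(q_n)$ is uniformly integrable.
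\end{proof}
\begin{proof}[Proof of Theorem~\ref{tharea}]
Combine Theorem~\ref{thsup}, inequality \eqref{sandwich}, Proposition~\ref{propmain} and Lemma~\ref{lemac}.
\end{proof}

\section{Entropy of an arbitrary analytic observation}\label{analytic}
The left-hand side of \eqref{sandwich} may vanish, for instance when $\varphi$ is a function of $Fx$. We first remove from $\varphi$ as many factors $F$ as possible. For $m\geq0$ consider
\[P_m:\R^{\Lambda_m}\to\R^{S_m}\times\R^{\Lambda_{m-1}},\qquad P_m(x)=\left(x_{S_m},(\tilde Fx)_{\Lambda_{m-1}}\right).\]
By the contraction argument used for $\tilde F$, this map is bijective. Its derivative is invertible, so it is an analytic diffeomorphism. For integer vectors $l$ we have $P_m(x+l)=P_m(x)+(l_{S_m},bl_{\Lambda_{m-1}})$.
\begin{lem}\label{lempeel}
Let $\varphi$ be a non-constant analytic local observable. There are $k,m\geq0$, a site $s\in S_m$ and an analytic function $\chi$ on $\R^{S_m}\times\R^{\Lambda_{m-1}}$, periodic in each variable, such that $\partial_s\chi\not\equiv0$ and
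\[\varphi(x)=\chi\left((\tilde F^kx)_{S_m},(\tilde F^{k+1}x)_{\Lambda_{m-1}}\right)\qquad\textrm{for all }x\in\R^{\Z^d}.\]
\end{lem}
\begin{proof}
Suppose that $\varphi(x)=\varphi_k((\tilde F^kx)_{\Lambda_m})$, where $\varphi_k$ is analytic and $b^k$-periodic in each variable. This is the case for $k=0$ and some $m$. The function $\chi=\varphi_k\circ P_m^{-1}$ is $b^{k+1}$-periodic in each variable. If it depends on the variables in $S_m$, we are done. This is automatic when $m=0$, because $\varphi$ is not constant. Otherwise $\chi$ is a function $\varphi_{k+1}$ on $\R^{\Lambda_{m-1}}$, and we start again with $(k+1,m-1)$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thmain}]
The upper bound is clear from \eqref{sandwich}. Take $k,m,s,\chi$ from Lemma~\ref{lempeel}, and write $S=S_m$, $\kappa=\kappa_m$. Let $x(t)\in[0,1)^{\Z^d}$ represent $F^tx$. Then
\[Y_t=\varphi(x(t))=\chi\left(\left(x(t+k)_S,\,x(t+k+1)_{\Lambda_{m-1}}\right)+l_t\right),\]
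where $l_t$ is an integer vector which is a function of $x(t)$ and takes finitely many values. Let $\cG$ be generated by $x(k+1)$ and $l_0,\dots,l_k$. All the $Y_t$ with $t\geq1$ are $\cG$-measurable, so
\begin{equation}\label{e1}
h^\varphi(\delta)\geq H([Y_0]_\delta\mid\cG).
\end{equation}
Put $\xi=x(k)_S$. By Proposition~\ref{propmain} and the invariance of $\mu$,
\begin{equation}\label{e2}
H([\xi]_\delta\mid\cG)\geq H([\xi]_\delta\mid x(k+1))-H(l_0,\dots,l_k)\geq\kappa\log(1/\delta)-C.
\end{equation}

We have $Y_0=u(\xi)$, where the random function $u$ is $\cG$-measurable and uniformly bounded in $C^2$. Let $a$ be the least positive integer such that $|\partial_su(\xi)|\geq e^{-a}$. The number $\partial_su(\xi)$ is the value of the non-zero analytic function $(\partial_s\chi)\circ P_m$ at one of finitely many integer translates of $x(k)_{\Lambda_m}$. The logarithm of the modulus of such a function is locally integrable, and $x(k)_{\Lambda_m}$ has a bounded density. Therefore $\E a<\infty$, and consequently $H(a)<\infty$.

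Let $I=[\xi_s]_{ce^{-a}}$ with $c$ small, so that $H(I\mid a)\leq C+\E a$. For a given $u$, let $\xi$ and $\xi'$ be two points with the same values of $a$, $I$, $[\xi_{S\setminus\{s\}}]_\delta$ and $[u(\xi)]_\delta$. Let $\xi''$ be obtained from $\xi$ by replacing $\xi_s$ with $\xi'_s$. By the choice of $c$,
\[\tfrac12e^{-a}|\xi_s-\xi'_s|\leq|u(\xi'')-u(\xi)|\leq|u(\xi'')-u(\xi')|+\delta\leq C\delta.\]
So these data leave at most $Ce^a$ possibilities for $[\xi_s]_\delta$. It follows that
\[H([\xi]_\delta\mid\cG)\leq H([Y_0]_\delta\mid\cG)+(\kappa-1)\log(1/\delta)+H(a)+2\E a+C.\]
With \eqref{e1} and \eqref{e2}, this gives $h^\varphi(\delta)\geq\log(1/\delta)-C$.

It remains to condition on the past. For $n'\geq n$ let $\cG_{n'}$ be generated by the variables $[Y_t]_{2^{-n'}}$, $t<0$. By stationarity, $H([Y_0]_{2^{-n'}}\mid\cG_{n'})=h^\varphi(2^{-n'})\geq n'\log2-C$. The last $n'-n$ binary digits of $Y_0$ carry an entropy at most $(n'-n)\log2$, so
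\[H([Y_0]_{2^{-n}}\mid\cG_{n'})\geq n\log2-C.\]
As $n'\to\infty$, $\cG_{n'}$ increases to the $\sigma$-algebra of $(Y_t)_{t<0}$. The inequality passes to the limit by martingale convergence, and Lemma~\ref{lemac} ends the proof.
\end{proof}

\section{Entropy for the one-dimensional lattice}\label{chain}
\begin{proof}[Proof of Theorem~\ref{thchain}]
The number $L$ is finite because $\partial_1g$ is analytic and not identically zero. The upper bound is contained in Theorem~\ref{thsup}. For the lower bound we may take $m=0$, so that $S=\{0\}$ and $\kappa=1$.

The bounded sequence $\psi_j=G_{0j}(x)$ satisfies
\[\psi_{j-1}A_{j-1,j}+\psi_jA_{jj}+\psi_{j+1}A_{j+1,j}=\mathbf{1}_{\{j=0\}}.\]
This gives $|\psi_0|\geq1/K$ and, for $j\geq0$, $\sup_{k>j}|\psi_k|\leq\frac12\sup_{k\geq j}|\psi_k|$. Hence $|\psi_{j+1}|\leq|\psi_j|$ for $j\geq0$. Using the equation again, $|\psi_j|\geq|A_{j-1,j}\,\psi_{j-1}|/K$ for $j\geq1$. Thus, for $1\leq j\leq r$,
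\[-\log|\psi_j|\leq\sum_{k=0}^{r-1}\left(K+\log(1/\eps)+\big|\log|\partial_1g(x_{k+V})|\big|\right).\]
By Lemma~\ref{lemqi}(i), the right-hand side has mean at most $KLr$. Let $K_1\geq1$ and $\beta=e^{-K_1Lr}$. Let $\Omega$ be the set of those $x$ for which $|\psi_j|\geq\beta$ for $1\leq j\leq r$, and at least $r/K_1$ sites of $5\Z\cap[1,r]$ are $1$-active. By Markov's inequality and the comparison with a binomial law, we can fix $K_1$, depending only on $f$ and $g_0$, such that $\mu(\Omega)\geq1/2$ for all large $r$.

For large $r$ we have $\beta^2\leq\eps\beta/K$, and Lemma~\ref{lemflip} gives $M(x\in\Omega,\ \sigma\leq\beta^2)\leq e^{-r/K}$. We apply Lemma~\ref{lemslide} to $Z=\{\sigma\geq\beta^2\}$ and $Z^+=X^2$. With $p_\delta$ as in the proof of Proposition~\ref{propmain}, we obtain
\[\int_\Omega p_\delta\,d\mu\leq e^{-r/K}+C\beta^{-10}\delta.\]
Choose $r=\lfloor\log(1/\delta)/(11K_1L)\rfloor$. Then $\delta\leq\beta^{11}$, and the right-hand side is at most $Ce^{-r/K}$. Since $p_\delta\leq1$, Jensen's inequality on $\Omega$ yields, for small $\delta$,
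\[h^{(0)}(\delta)\geq-\int_\Omega\log p_\delta\,d\mu\geq\mu(\Omega)\log\frac{\mu(\Omega)}{\int_\Omega p_\delta\,d\mu}\geq\frac r{2K}-C.\]
Dividing by $\log(1/\delta)$ and letting $\delta\to0$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKL} F.~Bonetto, A.~Kupiainen and J.~L. Lebowitz, \emph{Absolute continuity of projected SRB measures of coupled Arnold cat map lattices}, Ergodic Theory Dynam. Systems 25 (2005).
\bibitem{BK} J.~Bricmont and A.~Kupiainen, \emph{High temperature expansions and dynamical systems}, Comm. Math. Phys. 178 (1996); arXiv:chao-dyn/9504015.
\bibitem{BG} Yu.~A. Brudnyi and M.~I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973).
\bibitem{BS} L.~A. Bunimovich and Ya.~G. Sinai, \emph{Spacetime chaos in coupled map lattices}, Nonlinearity 1 (1988).
\bibitem{CFOKV} M.~Cencini, M.~Falcioni, E.~Olbrich, H.~Kantz and A.~Vulpiani, \emph{Chaos or noise: difficulties of a distinction}, Phys. Rev. E 62 (2000).
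\bibitem{CP} P.~Cipriani and A.~Politi, \emph{An open-system approach for the characterization of spatio-temporal chaos}, J. Stat. Phys. 114 (2004).
\bibitem{CE} P.~Collet and J.-P. Eckmann, \emph{The definition and measurement of the topological entropy per unit volume in parabolic PDEs}, Nonlinearity 12 (1999).
\bibitem{FLR} A.-H. Fan, K.-S. Lau and H.~Rao, \emph{Relationships between different dimensions of a measure}, Monatsh. Math. 135 (2002).
\bibitem{GW} P.~Gaspard and X.-J. Wang, \emph{Noise, chaos, and $(\epsilon,\tau)$-entropy per unit time}, Phys. Rep. 235 (1993).
\bibitem{Gr} P.~Grassberger, \emph{Information content and predictability of lumped and distributed dynamical systems}, Phys. Scripta 40 (1989).
\bibitem{Le} B.~Ya. Levin, \emph{Lectures on entire functions}, Transl. Math. Monogr. 150, Amer. Math. Soc., 1996.
\bibitem{NS} P.~Ney and F.~Spitzer, \emph{The Martin boundary for random walk}, Trans. Amer. Math. Soc. 121 (1966).
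\bibitem{OHK} E.~Olbrich, R.~Hegger and H.~Kantz, \emph{Analysing local observations of weakly coupled maps}, Phys. Lett. A 244 (1998).
\bibitem{OW} D.~S. Ornstein and B.~Weiss, \emph{Entropy and data compression schemes}, IEEE Trans. Inform. Theory 39 (1993).
\bibitem{PS} Y.~Peres and B.~Solomyak, \emph{Absolute continuity of Bernoulli convolutions, a simple proof}, Math. Res. Lett. 3 (1996).
\bibitem{PW} A.~Politi and A.~Witt, \emph{Fractal dimension of space-time chaos}, Phys. Rev. Lett. 82 (1999).
\bibitem{Po} Y.~Pomeau, \emph{Mesure de la densit\'e d'information en turbulence}, C. R. Acad. Sci. Paris S\'er. II 300 (1985).
\bibitem{RS} J.~Rousseau and B.~Saussol, \emph{Poincar\'e recurrence for observations}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{Tsi} L.~S. Tsimring, \emph{Nested strange attractors in spatiotemporal chaotic systems}, Phys. Rev. E 48 (1993).
\bibitem{Tsu} M.~Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity 14 (2001).
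\end{thebibliography}

\end{document}
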